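\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{shelah}{Shelah's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\pcal}{{\mathcal P}}
\newcommand{\qcal}{{\mathcal Q}}
\newcommand{\setm}{\setminus}
\newcommand{\rest}{\restriction}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\dom}{\operatorname{dom}}
\def\<{\left\langle}
\def\>{\right\rangle}

\title[Colourings of double successors]{Colourings of double successors
and strongly almost disjoint functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

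\begin{abstract}
By forcing at all regular cardinals up to $\ka^+$ at once, we obtain the
following consistency result.

Let GCH hold and let $\ka$ be an infinite cardinal, regular or singular.
Then some cofinality-preserving generic extension contains a colouring
$c:[\ka^{++}]^2\to\ka$ such that the set
$\{\xi<\al: c\{\xi,\al\}=c\{\xi,\be\}\}$ is finite whenever
$\al<\be<\ka^{++}$. In that extension an ordinal $\theta$ satisfies
$\theta\to(\omega:2)^2_\ka$ iff $\theta\ge\ka^{++}+\ka^+$, which is the
bound provable in ZFC.

In particular, $\omega_3\nrightarrow(\omega:2)^2_{\omega_1}$ is
consistent. The same forcing gives, for every $\ka$, arbitrarily many
functions from $\ka^+$ to $\ka$ any two of which agree on a finite set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ be an ordinal and $\ka$ an infinite cardinal. The partition
relation
\[
\theta\to(\omega:2)^2_\ka
\]
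says that for every colouring $c:[\theta]^2\to\ka$ there are ordinals
$\al<\be<\theta$ and an infinite set $A\subseteq\al$ such that all the
pairs $\{\xi,\al\}$ and $\{\xi,\be\}$ with $\xi\in A$ have the same
colour. For functions $g$ and $h$ put
\[
\Eq(g,h)=\{x\in\dom g\cap\dom h: g(x)=h(x)\},
\]
and call $g$ and $h$ {\em strongly almost disjoint} iff this set is
finite. The {\em columns} of a colouring $c$ are the functions
$c_\al:\al\to\ka$ given by $c_\al(\xi)=c\{\xi,\al\}$. A colouring whose
columns are pairwise strongly almost disjoint witnesses
$\theta\nrightarrow(\omega:2)^2_\ka$.

Two applications of the pigeonhole principle show that
$\ka^{++}+\ka^+\to(\omega:2)^2_\ka$, where the sum is the ordinal sum.
Under GCH we already have $\ka^{++}\to(\omega:2)^2_\ka$. (Both facts are
proved in the Appendix.) The problem we deal with is whether the second
relation can be proved without any assumption on cardinal arithmetic.

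For $\ka=\omega$ the answer is negative. Todor\v cevi\'c forced
$\omega_2\nrightarrow(\omega:2)^2_\omega$ with finite conditions, using
his function $\rho$ to secure the countable chain condition (see
\cite{T1} and \cite{T2}), and Irrgang \cite{I} gave another proof by
means of a simplified morass. If these arguments are lifted to an
uncountable regular $\ka$, the conditions have size less than $\ka$, and
the sets $\Eq(c_\al,c_\be)$ are no longer finite. The next case is the
consistency of $\omega_3\nrightarrow(\omega:2)^2_{\omega_1}$. To our
knowledge, this question is due to Todor\v cevi\'c (see \cite{I}) and has
remained open. We settle the problem for every $\ka$.

\begin{theorem}\label{tm:colouring}
Assume GCH, and let $\ka$ be an infinite cardinal. Then some
cofinality-preserving generic extension contains a colouring
$c:[\ka^{++}]^2\to\ka$ whose columns are pairwise strongly almost
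disjoint. In this extension, for every ordinal $\theta$,
\[
\theta\to(\omega:2)^2_\ka\quad\text{iff}\quad\theta\ge\ka^{++}+\ka^+.
\]
\end{theorem}

\begin{corollary}
Each of the relations $\omega_3\nrightarrow(\omega:2)^2_{\omega_1}$ and
$\aleph_{\omega+2}\nrightarrow(\omega:2)^2_{\aleph_\omega}$ is consistent
with ZFC.
\end{corollary}

The closest earlier results concern families on a common underlying set.
Baumgartner \cite{B} forced, for any regular $\ka$, arbitrarily many
unbounded subsets of $\ka$ with finite pairwise intersections. He did so
by thinning out an almost disjoint family. When this is applied to the
graphs of functions it gives only partial functions. Zapletal \cite{Z}
obtained total ones: he forced arbitrarily large strongly almost disjoint
families of functions from $\omega_{n+1}$ to $\omega_n$, for $n<\omega$.

Our main theorem allows every cardinal $\ka$, and it allows the domains of
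the functions to vary.

\begin{theorem}\label{tm:main}
Assume GCH. Let $\tau\le\ka$ be infinite cardinals with $\tau$ regular,
and let $\<D_\al:\al\in\Lambda\>$ be a family of sets of size at most
$\ka^+$. Then there is a $\tau$-closed, cofinality-preserving partial
order which adds functions $h_\al:D_\al\to\ka$, for $\al\in\Lambda$, such
that
\[
|\Eq(h_\al,h_\be)|<\tau\quad\text{whenever }\al\ne\be.
\]
\end{theorem}

Here {\em $\tau$-closed} means that every decreasing sequence of length
less than $\tau$ has a lower bound. There is no restriction on the size of
$\Lambda$, while the bound $\ka^+$ on the domains cannot be raised (see
Proposition \ref{pr:zfc}). Taking $\tau=\omega$ and $D_\al=\ka^+$, we
extend Zapletal's theorem to all cardinals.

\begin{corollary}
Assume GCH, and let $\ka$ and $\la$ be infinite cardinals. Then in some
cofinality-preserving generic extension there are $\la$ pairwise strongly
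almost disjoint functions from $\ka^+$ to $\ka$.
\end{corollary}

Let us see that Theorem \ref{tm:colouring} follows from Theorem
\ref{tm:main}. Take $\tau=\omega$, $\Lambda=\ka^{++}$ and $D_\al=\al$, and
put $c\{\xi,\al\}=h_\al(\xi)$ for $\xi<\al$. This is the required
colouring, and it shows that $\theta\nrightarrow(\omega:2)^2_\ka$ for
$\theta\le\ka^{++}$. If $\ka^{++}<\theta<\ka^{++}+\ka^+$, then
$|\theta\setm\ka^{++}|\le\ka$. So we can reserve a new colour for each
$\be\in\theta\setm\ka^{++}$, and give it to all the pairs whose larger
element is $\be$. The resulting colouring still has $\ka$ colours, and it
witnesses $\theta\nrightarrow(\omega:2)^2_\ka$. For the remaining $\theta$
the positive relation holds by Proposition \ref{pr:zfc}. So only Theorem
\ref{tm:main} has to be proved.

Two ideas in the proof come from earlier work. Stepping down through
finitely many cardinals, with one forcing for each of them, is a known
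technique; see for instance Komj\'ath and Shelah \cite{KS}. Treating all
regular cardinals simultaneously, and analysing the forcing at each of
them as a closed part followed by a part with a chain condition, is
Baumgartner's idea in \cite{B}. What we add is a way of doing this while
keeping the functions total and the number of values equal to $\ka$.

The paper is arranged as follows. Section 2 contains a short proof of
Theorem \ref{tm:main} for $\tau=\omega$ and $\ka<\aleph_\omega$, which is
enough for $\omega_3$. Section 3 introduces the combinatorial notions
needed for an arbitrary $\ka$, and Section 4 gives the general proof. The
positive results, which show that our theorems are sharp, are collected in
the Appendix.

\section{Generalization of Todor\v cevi\'c's Theorem}

We first fix some notation for the whole paper. Let $\ka$ and
$\<D_\al:\al\in\Lambda\>$ be as in Theorem \ref{tm:main}, and put
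$\Xi=\bigcup\{D_\al:\al\in\Lambda\}$. After renaming the indices we may
suppose that $\Lambda\cap\Xi=\emptyset$. Let $T=\Lambda\cup\Xi$. In
Sections 2--4 the letters $\al,\be$ denote elements of $\Lambda$, and $\xi$
denotes an element of $\Xi$.

A {\em cell} is a pair $(\al,\xi)$ with $\xi\in D_\al$. For $s\subseteq T$,
let $C(s)$ be the set of cells with both coordinates in $s$. If $s$ is a
member of a $\Delta$-system with root $r$, we call $s\setm r$ its {\em
petal}. Given two members $s,s'$ of such a system, a cell is {\em mixed}
iff it has one coordinate in each of their petals. So $C(s\cup s')$
consists of $C(s)$, $C(s')$ and the mixed cells. We shall use the
$\Delta$-System Lemma in the following form: if $\mu^{<\mu}=\mu$, then
every sequence of $\mu^+$ sets of size less than $\mu$ has a subsequence
of length $\mu^+$ which is a $\Delta$-system.

In this section we prove the following special case.

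\begin{theorem}\label{tm:finite}
Theorem \ref{tm:main} holds when $\tau=\omega$ and $\ka=\omega_n$ for some
$n<\omega$.
\end{theorem}

The next lemma provides both the first step of the construction and all
the later ones.

\begin{lemma}\label{lm:step}
Let $\mu$ be a regular cardinal with $\mu^{<\mu}=\mu$, and let
$E\{\al,\be\}\subseteq D_\al\cap D_\be$ for $\al\ne\be$. Suppose that
either
\begin{enumerate}[(a)]
\item $\mu=\ka^+$, or
\item $\mu\le\ka$, and $|E\{\al,\be\}|\le\mu$ for all $\al\ne\be$.
\end{enumerate}
Then some $\mu$-closed partial order with the $\mu^+$-chain condition adds
functions $f_\al:D_\al\to\ka$ such that
$|E\{\al,\be\}\cap\Eq(f_\al,f_\be)|<\mu$ for all $\al\ne\be$.
\end{lemma}

\begin{proof}
The conditions of $\qcal$ are the pairs $\<s,f\>$ with $s\in[T]^{<\mu}$
and $f:C(s)\to\min(\mu,\ka)$. We put $\<s',f'\>\le\<s,f\>$ iff
$s\subseteq s'$, $f\subseteq f'$, and $f'(\al,\xi)\ne f'(\be,\xi)$
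whenever $\al,\be\in s$ are distinct and
$\xi\in(s'\setm s)\cap E\{\al,\be\}$.

Taking unions shows that $\qcal$ is $\mu$-closed. Any point of $T$ can be
added to a condition, by giving pairwise distinct values to the new cells.
So a generic filter defines total functions $f_\al$. If $\<s,f\>$ is in
the filter and $\al,\be\in s$ are distinct, then
$E\{\al,\be\}\cap\Eq(f_\al,f_\be)\subseteq s$.

Now consider $\mu^+$ conditions. We may suppose that their first
coordinates form a $\Delta$-system with root $r$, and that their second
coordinates agree on $C(r)$. In case (a) let
$W=\bigcup\{D_\al:\al\in r\}$, and in case (b) let
$W=\bigcup\{E\{\al,\be\}:\al,\be\in r,\ \al\ne\be\}$. As $|W|\le\mu$, there
are two conditions $\<s,f\>$ and $\<s',f'\>$ in our family whose petals
miss $W$. Extend $f\cup f'$ to a function $g$ on $C(s\cup s')$ by giving
pairwise distinct values to the mixed cells. In case (b), choose these
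values outside the ranges of $f$ and $f'$.

Let $\al,\be\in s$ be distinct, and let
$\xi\in(s'\setm r)\cap E\{\al,\be\}$. Since $\xi\notin W$, both of the
cells $(\al,\xi)$, $(\be,\xi)$ are mixed in case (a), and at least one of
them is mixed in case (b). In either case their values differ. Hence
$\<s\cup s',g\>$ extends $\<s,f\>$, and by symmetry it extends
$\<s',f'\>$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:finite}]
Apply case (a) with $E\{\al,\be\}=D_\al\cap D_\be$. We get functions into
$\ka$ any two of which agree on at most $\omega_n$ points.

Suppose that $m\le n$, and that an $\omega_{m+1}$-closed,
cofinality-preserving forcing has added functions $g_\al:D_\al\to\ka$ any
two of which agree on at most $\omega_m$ points. The equality
$\omega_m^{<\omega_m}=\omega_m$ still holds. So we can apply case (b) with
$\mu=\omega_m$ and $E\{\al,\be\}=\Eq(g_\al,g_\be)$. The functions
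$\xi\mapsto(g_\al(\xi),f_\al(\xi))$ have values in $\ka\times\ka$, which
we identify with $\ka$, and any two of them agree on fewer than $\omega_m$
points. The step $m=0$ finishes the proof.
\end{proof}

This argument does not get past a singular cardinal. Once the functions
agree on at most $\aleph_\omega$ points, there is no next regular cardinal
at which to apply Lemma \ref{lm:step}. So infinitely many steps have to be
taken together. But each step adds a coordinate to the values of the
functions, and already for $\ka=\aleph_\omega$ the product
$\prod_{n<\omega}\omega_n$ has more than $\ka$ elements. In the next two
sections we shall arrange that the sequence of coordinates of each value
changes only finitely many times.

\section{Combinatorial notions}

From now on, $\tau\le\ka$ are as in Theorem \ref{tm:main}. Let $R$ be the
set of regular cardinals $\nu$ with $\tau\le\nu\le\ka^+$, and for
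$\mu\in R$ put
\[
R_\mu=\{\nu\in R:\nu\ge\mu\}.
\]
Note that $|R|\le\ka$, and that $\mu^+\in R$ whenever $\mu\in R$ and
$\mu\le\ka$.

\begin{definition}
A {\em pattern} is a function $t$ such that:
\begin{enumerate}[(1)]
\item $\dom t=R_\mu$ for some $\mu\in R$;
\item $t(\nu)$ is an ordinal less than $\min(\nu,\ka)$ for each
$\nu\in\dom t$;
\item $\dom t$ can be partitioned into finitely many intervals of $R$ on
each of which $t$ is constant.
\end{enumerate}
\end{definition}

The patterns with domain $R$ will be the values of our functions.

\begin{claim}\label{cl:count}
There are at most $\ka$ patterns. For each $\mu\in R$, there are at most
$\mu$ functions of the form $t\rest(\mu+1)$ with $t$ a pattern.
\end{claim}

\begin{proof}
A pattern $t$ is determined by the finite set of pairs $(\nu,t(\nu))$,
where $\nu$ runs over the least elements of the intervals in (3). This is
a finite subset of $R\times\ka$. In the same way, $t\rest(\mu+1)$ is
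determined by a finite subset of $(\mu+1)\times\mu$.
\end{proof}

\begin{definition}
A {\em grading} is a partial function $\ell$ from $T$ to $R$ such that
\[
|\{x\in\dom\ell:\ell(x)\le\nu\}|<\nu\quad\text{for every }\nu\in R.
\]
We call $\ell(x)$ the {\em grade} of $x$.
\end{definition}

Taking $\nu=\ka^+$, we see that the domain of a grading has size at most
$\ka$.

\begin{claim}\label{cl:label}
For every grading $\ell$ there is an injection $j:\dom\ell\to\ka$ such
that $j(x)<\ell(x)$ for all $x\in\dom\ell$.
\end{claim}

\begin{proof}
By recursion on $\nu\in R$ with $\nu\le\ka$, assign to the points of grade
$\nu$ distinct even ordinals below $\nu$ which have not been used before.
This is possible because fewer than $\nu$ points have grade at most $\nu$.
Then assign distinct odd ordinals below $\ka$ to the points of grade
$\ka^+$.
\end{proof}

\section{Proof of the Main Theorem}

We define a poset $\pcal=\<P,\le\>$. Its elements are the pairs
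$p=\<\ell_p,c_p\>$ satisfying the following conditions:
\begin{enumerate}[(P1)]
\item $\ell_p$ is a grading.
\item $c_p$ is a function on $C(\dom\ell_p)$, and $c_p(\al,\xi)$ is a
pattern with domain $R_\mu$, where $\mu=\max(\ell_p(\al),\ell_p(\xi))$.
\end{enumerate}
For $p\in P$ and $\nu\in R$ we write
\[
s^p_\nu=\{x\in\dom\ell_p:\ell_p(x)\le\nu\}.
\]
So $c_p(e)(\nu)$ is defined exactly when $e\in C(s^p_\nu)$. We put
$q\le p$ iff:
\begin{enumerate}[(O1)]
\item $s^p_\nu\subseteq s^q_\nu$ for every $\nu\in R$.
\item $c_p(e)\subseteq c_q(e)$ for every $e\in\dom c_p$.
\item If $\nu\in R$, $\al,\be\in s^p_\nu$ are distinct, and
$\xi\in(s^q_\nu\setm s^p_\nu)\cap D_\al\cap D_\be$, then
\[
c_q(\al,\xi)\rest R_\nu\ne c_q(\be,\xi)\rest R_\nu.
\]
\end{enumerate}

This relation is transitive. Indeed, let $w\le q\le p$, and let
$\nu,\al,\be,\xi$ be as in (O3) for $w$ and $p$. If $\xi\notin s^q_\nu$,
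we use (O3) for $w\le q$. If $\xi\in s^q_\nu$, we use (O3) for $q\le p$
and then (O2) for $w\le q$.

\begin{lemma}\label{lm:density}
For every $p\in P$ and $x\in T$ there is a $q\le p$ with $x\in s^q_\tau$.
\end{lemma}

\begin{proof}
Let $I=\{\nu\in R:x\notin s^p_\nu\}$, which is an initial segment of $R$.
Let $j$ be given by Claim \ref{cl:label} for $\ell_p$. Put
$\ell_q(x)=\tau$, and let $\ell_q$ agree with $\ell_p$ at all other
points. Then $\ell_q$ is a grading.

The cells which do not have $x$ as a coordinate keep their patterns. Let
$e$ be a cell with coordinates $x$ and $y$, where $y\in\dom\ell_p$. For
$\nu\in R_{\ell_p(y)}$ we define
\[
c_q(e)(\nu)=
\begin{cases}
j(y)&\text{if }\nu\in I,\\
c_p(e)(\nu)&\text{if }\nu\notin I.
\end{cases}
\]
Since $j(y)<\min(\ell_p(y),\ka)$ and at most one interval of constancy has
been added, $c_q(e)$ is a pattern. So $q\in P$, and (O1) and (O2) hold.

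If $\nu,\al,\be,\xi$ are as in (O3), then $\xi=x$ and $\nu\in I$.
Therefore
\[
c_q(\al,\xi)(\nu)=j(\al)\ne j(\be)=c_q(\be,\xi)(\nu).\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:generic}
Forcing with $\pcal$ adds functions $h_\al:D_\al\to\ka$ such that, for
$\al\ne\be$, the set $\Eq(h_\al,h_\be)$ is included in a ground model set
of size less than $\tau$.
\end{lemma}

\begin{proof}
Let $G$ be $\pcal$-generic. Given a cell $(\al,\xi)$, use Lemma
\ref{lm:density} to find $q\in G$ with $\al,\xi\in s^q_\tau$, and put
$h_\al(\xi)=c_q(\al,\xi)$. This is a ground model pattern with domain $R$,
and by (O2) it does not depend on $q$. By Claim \ref{cl:count}, we may
identify these patterns with ordinals below $\ka$.

Let $\al\ne\be$, and take $p\in G$ with $\al,\be\in s^p_\tau$. If
$\xi\in(D_\al\cap D_\be)\setm s^p_\tau$, choose $q\in G$ with $q\le p$ and
$\xi\in s^q_\tau$. Then (O3) with $\nu=\tau$ gives
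$h_\al(\xi)\ne h_\be(\xi)$. Thus $\Eq(h_\al,h_\be)\subseteq s^p_\tau$.
\end{proof}

It remains to show that $\pcal$ preserves cofinalities. We begin with
those above $\ka^+$. This is the only place where the size of the sets
$D_\al$ matters.

\begin{lemma}\label{lm:topcc}
$\pcal$ satisfies the $\ka^{++}$-chain condition.
\end{lemma}

\begin{proof}
Consider $\ka^{++}$ conditions. As $2^\ka=\ka^+$, we may suppose that the
domains of their gradings form a $\Delta$-system with root $r$. By Claim
\ref{cl:count}, there are at most $2^\ka$ possibilities for the pair
$\<\ell_p\rest r,c_p\rest C(r)\>$, so we may suppose that it is the same
for all of them. The set $W=\bigcup\{D_\al:\al\in r\}$ has size at most
$\ka^+$. Hence there are two conditions $p,q$ in our family whose petals
miss $W$.

Put $\ell_w=\ell_p\cup\ell_q$. There are at most $\ka$ mixed cells, so we
can fix an injection $k$ from the set of mixed cells into $\ka$. Let $c_w$
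extend $c_p\cup c_q$ as follows: for a mixed cell $e$, the pattern
$c_w(e)$ has the domain prescribed by (P2), it has the value $k(e)$ at
$\ka^+$, and it has the value $0$ elsewhere. Then $w\in P$.

We check that $w\le p$; the proof of $w\le q$ is symmetric. Only (O3)
needs an argument, so let $\nu,\al,\be,\xi$ be as there. Since $\ell_p$
and $\ell_q$ agree on $r$, the point $\xi$ lies in the petal of $q$. So
$\xi\notin W$, and hence $\al,\be\notin r$. Thus $(\al,\xi)$ and
$(\be,\xi)$ are distinct mixed cells, and their patterns differ at
$\ka^+\in R_\nu$.
\end{proof}

For $\sigma\in R$, let $\pcal_\sigma$ be the subposet of $\pcal$ with
underlying set
\[
P_\sigma=\{p\in P:\ell_p(x)\ge\sigma\text{ for all }x\in\dom\ell_p\}.
\]
Thus $\pcal_\tau=\pcal$.

\begin{lemma}\label{lm:closed}
$\pcal_\sigma$ is $\sigma$-closed.
\end{lemma}

\begin{proof}
Let $\<p_i:i<\delta\>$ be decreasing in $\pcal_\sigma$, where
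$0<\delta<\sigma$. If a point $x$ appears in some $p_i$, then from that
stage on its grades form a non-increasing sequence of ordinals. Let
$\ell_q(x)$ be their eventual value. Then
$s^q_\nu=\bigcup_{i<\delta}s^{p_i}_\nu$ for all $\nu\in R$. This set is
empty if $\nu<\sigma$, and it has size less than $\nu$ if $\nu\ge\sigma$,
because $\nu$ is regular. So $\ell_q$ is a grading.

For $e\in C(\dom\ell_q)$, put $c_q(e)=c_{p_i}(e)$, where $i$ is any stage
at which both coordinates of $e$ have their eventual grades. By (O2) the
choice of $i$ is irrelevant. In particular, $c_q(e)$ is a pattern, and so
$q\in P_\sigma$.

Fix $i<\delta$. Clearly (O1) and (O2) hold for $q$ and $p_i$. An instance
of (O3) follows from $p_{i'}\le p_i$, where $i'\ge i$ is a stage at which
the three points involved have their eventual grades.
\end{proof}

Now fix $\mu\in R$ with $\mu\le\ka$. We define $\pi:P\to P_{\mu^+}$ by
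forgetting what a condition says at the cardinals up to $\mu$:
\[
\ell_{\pi(p)}(x)=\max(\ell_p(x),\mu^+),\qquad
c_{\pi(p)}(e)=c_p(e)\rest R_{\mu^+}.
\]
Note that $s^{\pi(p)}_\nu=s^p_\nu$ for $\nu\in R_{\mu^+}$. So $\pi$ is
order-preserving, and it fixes the empty condition.

\begin{lemma}\label{lm:projection}
If $p\in P$, $u\in P_{\mu^+}$ and $u\le\pi(p)$, then there is a $q\le p$
with $\pi(q)=u$.
\end{lemma}

\begin{proof}
Every point of $s^p_\mu$ has grade $\mu^+$ in $u$, and
$c_u(e)=c_p(e)\rest R_{\mu^+}$ for $e\in C(s^p_\mu)$. Let $\ell_q$ agree
with $\ell_p$ on $s^p_\mu$ and with $\ell_u$ on the rest of $\dom\ell_u$.
Let $c_q$ agree with $c_p$ on $C(s^p_\mu)$ and with $c_u$ on the other
cells. Then $q\in P$ and $\pi(q)=u$. For $\nu\le\mu$ we have
$s^q_\nu=s^p_\nu$, so (O3) is vacuous at $\nu$. For $\nu>\mu$, the
requirements for $q\le p$ follow from $u\le\pi(p)$.
\end{proof}

So $\pi$ is a projection. We use the following standard fact on
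projections (see \cite{C}). If $G$ is $\pcal$-generic over $V$, then the
filter $H$ generated by $\pi[G]$ is $\pcal_{\mu^+}$-generic over $V$, and
$G$ is generic over $V[H]$ for the subposet
\[
\pcal/H=\{p\in P:\pi(p)\in H\}.
\]
The following lemma is the heart of the proof.

\begin{lemma}\label{lm:cc}
In $V[H]$, the poset $\pcal/H$ satisfies the $\mu^+$-chain condition.
\end{lemma}

\begin{proof}
We work in $V[H]$. By Lemma \ref{lm:closed}, this model has no new
$\mu$-sequences of ordinals. So $\mu^+$ is preserved, and
$\mu^{<\mu}=\mu$ still holds.

Let $Z$ be a family of $\mu^+$ conditions from $\pcal/H$. We may suppose
that the sets $s^p_\mu$, for $p\in Z$, form a $\Delta$-system with root
$r$. Petals and mixed cells will refer to this $\Delta$-system. Since
$|r|<\mu$, Claim \ref{cl:count} allows us to suppose also that
\begin{equation}\label{eq:root}
\ell_p\rest r\quad\text{and}\quad\<c_p(e)\rest(\mu+1):e\in C(r)\>
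\quad\text{do not depend on }p\in Z.
\end{equation}
Fix $p^*\in Z$ and put $W=s^{p^*}_{\mu^+}$. As $|W|\le\mu$, all but at
most $\mu$ of the petals miss $W$.

\begin{claim}\label{cl:above}
Suppose that the petal of $p\in Z$ misses $W$. If $\al,\be\in r$ are
distinct and $\xi\in(s^p_\mu\setm r)\cap D_\al\cap D_\be$, then
\[
c_p(\al,\xi)\rest R_{\mu^+}\ne c_p(\be,\xi)\rest R_{\mu^+}.
\]
\end{claim}

\begin{proof}
Take $v\in H$ below both $\pi(p)$ and $\pi(p^*)$. We have
$\al,\be\in W=s^{\pi(p^*)}_{\mu^+}$ and $\xi\in s^v_{\mu^+}\setm W$. So
(O3) for $v\le\pi(p^*)$ gives $c_v(\al,\xi)\ne c_v(\be,\xi)$. Since
$v\le\pi(p)$, these two patterns are the restrictions in the statement.
\end{proof}

Choose distinct $p,q\in Z$ whose petals miss $W$, and choose $u\in H$
below $\pi(p)$ and $\pi(q)$. We shall find $w\le p,q$ with $\pi(w)=u$.
Such a $w$ belongs to $\pcal/H$, so this will prove the lemma.

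Let $\ell_w$ agree with $\ell_p$ on $s^p_\mu$, with $\ell_q$ on $s^q_\mu$,
and with $\ell_u$ on the rest of $\dom\ell_u$. By \eqref{eq:root} this is
well defined, and
\[
s^w_\nu=
\begin{cases}
s^p_\nu\cup s^q_\nu&\text{if }\nu\le\mu,\\
s^u_\nu&\text{if }\nu>\mu.
\end{cases}
\]
Hence $\ell_w$ is a grading.

There are fewer than $\mu$ mixed cells, and the set
\[
K=\{c_p(e)(\mu):e\in C(s^p_\mu)\}\cup\{c_q(e)(\mu):e\in C(s^q_\mu)\}
\]
has size less than $\mu$. So there is an injection $k$ from the set of
mixed cells into $\mu\setm K$. For $e\in C(\dom\ell_w)$ we define $c_w(e)$
as follows.
\begin{enumerate}[(i)]
\item If $e\in C(s^p_\mu)$, then $c_w(e)=c_p(e)$.
\item If $e\in C(s^q_\mu)$, then $c_w(e)=c_q(e)$.
\item If $e$ is mixed, then on the domain prescribed by (P2) we put
\[
c_w(e)(\nu)=
\begin{cases}
0&\text{if }\nu<\mu,\\
k(e)&\text{if }\nu=\mu,\\
c_u(e)(\nu)&\text{if }\nu>\mu.
\end{cases}
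\]
\item If $e\notin C(s^w_\mu)$, then $c_w(e)=c_u(e)$.
\end{enumerate}
Cases (i) and (ii) overlap for $e\in C(r)$. For such a cell, $c_p(e)$ and
$c_q(e)$ agree up to $\mu$ by \eqref{eq:root}, and both agree with
$c_u(e)$ above $\mu$. In case (iii) we obtain a pattern, because
$k(e)<\mu\le\ka$ and at most two intervals have been added to those of
$c_u(e)$. Thus $w\in P$ and $\pi(w)=u$.

By symmetry, it is enough to check that $w\le p$. Conditions (O1) and (O2)
are immediate from the construction and from $u\le\pi(p)$, and so is (O3)
for $\nu>\mu$. Suppose then that $\nu\le\mu$, that $\al,\be\in s^p_\nu$
are distinct, and that $\xi\in(s^w_\nu\setm s^p_\nu)\cap D_\al\cap D_\be$.
Then $\xi\in s^q_\nu\setm s^p_\nu$, so by \eqref{eq:root} the point $\xi$
lies in the petal of $q$.

\medskip\noindent{\em Case 1. $\al,\be\in r$.}

The cells $(\al,\xi)$ and $(\be,\xi)$ belong to $C(s^q_\mu)$. By Claim
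\ref{cl:above} applied to $q$, their patterns differ at some element of
$R_{\mu^+}\subseteq R_\nu$.

\medskip\noindent{\em Case 2. One of $\al,\be$, say $\al$, is not in $r$.}

The cell $(\al,\xi)$ is mixed, and $(\be,\xi)$ is either another mixed
cell or an element of $C(s^q_\mu)$. By the choice of $k$, their patterns
differ at $\mu\in R_\nu$.

\medskip
So (O3) holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Lemma \ref{lm:closed} the poset $\pcal$ is $\tau$-closed, and by Lemma
\ref{lm:generic} it adds the required functions. Let $G$ be
$\pcal$-generic, and suppose that a regular cardinal $\eta$ of $V$ has
cofinality $\mu<\eta$ in $V[G]$. Then $\mu$ is regular in $V$. We have
$\mu\ge\tau$ by closure, and $\eta\le\ka^+$ by Lemma \ref{lm:topcc}. Hence
$\mu\in R$ and $\mu\le\ka$.

Let $H$ be the $\pcal_{\mu^+}$-generic filter obtained from $G$. By Lemma
\ref{lm:closed}, the cofinality of $\eta$ in $V[H]$ is greater than $\mu$.
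By Lemma \ref{lm:cc}, the range of any function from $\mu$ to $\eta$ in
$V[G]$ is included in a subset of $\eta$ which belongs to $V[H]$ and has
size at most $\mu$ there. So this range is bounded in $\eta$, a
contradiction. Therefore $\pcal$ preserves cofinalities.
\end{proof}

\section{Appendix}

We prove here the positive results mentioned in the Introduction. They are
routine counting arguments. The last one relies on the following theorem
from \cite{S}.

\begin{shelah}
If $\la\ge\beth_\omega$, then there are an infinite regular cardinal
$\mu<\beth_\omega$ and a family $\mathcal A\subseteq[\la]^{\le\mu}$ of
size at most $\la$ such that every subset of $\la$ of size $\mu$ is
included in the union of fewer than $\mu$ members of $\mathcal A$.
\end{shelah}

\begin{proposition}\label{pr:zfc}
Let $\ka$ be an infinite cardinal.
\begin{enumerate}[(1)]
\item If $h_\al:\ka^{++}\to\ka$ for $\al<\ka^+$, then
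$|\Eq(h_\al,h_\be)|=\ka^{++}$ for some $\al\ne\be$.
\item $\ka^{++}+\ka^+\to(\omega:2)^2_\ka$.
\item If $(\ka^+)^{\aleph_0}=\ka^+$, or if $\ka\ge\beth_\omega$, then
$\ka^{++}\to(\omega:2)^2_\ka$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $\xi<\ka^{++}$ there are $\al<\be<\ka^+$ and $i<\ka$ with
$h_\al(\xi)=h_\be(\xi)=i$. There are only $\ka^+$ triples $(\al,\be,i)$,
so one of them serves $\ka^{++}$ many $\xi$. This proves (1). Applied to
the functions $h_\al(\xi)=c\{\xi,\ka^{++}+\al\}$, the same argument proves
(2).

For (3), we first find a family $\mathcal B$ of at most $\ka^+$ infinite
subsets of $\ka^+$ such that every subset of $\ka^+$ of size $\ka^+$
includes a member of $\mathcal B$. If $(\ka^+)^{\aleph_0}=\ka^+$, take
$\mathcal B=[\ka^+]^{\aleph_0}$. If $\ka\ge\beth_\omega$, take $\mu$ and
$\mathcal A$ from Shelah's Theorem for $\la=\ka^+$, and let $\mathcal B$
consist of the infinite subsets of the members of $\mathcal A$. Then
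$|\mathcal B|\le\ka^+$ because $2^\mu<\beth_\omega$. Since $\mu$ is
regular, every subset of $\ka^+$ of size $\mu$ has infinite intersection
with some member of $\mathcal A$, so $\mathcal B$ is as required.

Now let $c:[\ka^{++}]^2\to\ka$. If $\ka^+\le\al<\ka^{++}$, the column
$c_\al$ is constant on a subset of $\ka^+$ of size $\ka^+$, and hence on a
member of $\mathcal B$. Two such ordinals $\al$ have the same member of
$\mathcal B$ and the same constant value, which proves (3).
\end{proof}

By (1), Theorem \ref{tm:main} fails for domains of size $\ka^{++}$. By
(2), Theorem \ref{tm:colouring} holds neither for a cardinal larger than
$\ka^{++}$ nor with fewer than $\ka$ colours. By (3), any model of
$\ka^{++}\nrightarrow(\omega:2)^2_\ka$ satisfies $\ka<\beth_\omega$; in
particular, a singular $\ka$ cannot remain a strong limit in it.

\end{document}
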